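# A short proof of the Persson–Rams shrinking target theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persson and Rams determined the Hausdorff dimension of the set of points approximated at a given rate by a typical orbit of an interval map. They also proved a large intersection property for absolutely continuous measures and for Gibbs measures of Markov maps. We give one elementary, self-contained proof of all three of their theorems. A variance estimate, the Cauchy–Schwarz inequality and Baire's theorem show that every open cover of the set with finite Hausdorff sum has full measure. The proof also removes the Markov assumption and allows arbitrary radii.

## 1. Introduction

### 1.1. Statement

Let $T:[0,1]\to[0,1]$ be a Borel map preserving a probability measure $\mu$, and let $r_1,r_2,\dots$ be positive numbers. Put
$$
E(x)=\{y\in[0,1]: |T^nx-y|<r_n\text{ for infinitely many }n\},
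$$
$$
\tau=\inf\Big\{t>0:\sum_n r_n^t<\infty\Big\}\in[0,\infty].
$$
The set $E(x)$ is a $G_\delta$. Covering it by the balls $B(T^nx,r_n)$, $n\ge m$, gives $\dim_H E(x)\le\min(\tau,1)$.

Let $\mathcal D_k$ be the family of dyadic intervals $[j2^{-k},(j+1)2^{-k})\subset[0,1)$. The Hausdorff content $\mathcal H^t_\infty(F)$ is the infimum of $\sum|U_i|^t$ over countable covers of $F$ by open intervals.

A $G_\delta$ set $F\subset[0,1]$ belongs to Falconer's *large intersection class* $\mathscr G^s$ if, for every $0<t<s$ and every dyadic $Q$, each cover of $F\cap Q$ by dyadic intervals $Q_i$ satisfies $\sum|Q_i|^t\ge|Q|^t$. This is one of the equivalent definitions in [Fa], taken relative to $[0,1]$. It certainly holds if, for all $0<t<s$,
$$
\mathcal H^t_\infty(F\cap I)=|I|^t\quad\text{for every interval }I\subset[0,1].\tag{1}
$$

We use the following hypotheses.

**(M) Mixing.** There is a summable sequence $p(n)\ge0$ such that, for all dyadic $Q$ and all $n\ge0$,
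$$
\mu(Q\cap T^{-n}Q)\le\mu(Q)^2+p(n)\mu(Q).
$$

**(E) Piecewise expansion with bounded distortion.** There is a finite set $Z\supset\{0,1\}$ such that $T$ is strictly monotone and differentiable on each component of $[0,1]\setminus Z$. Write $Z_n=\bigcup_{0\le j<n}T^{-j}Z$, a finite set. There are $a>0$, $\lambda>1$ and $D\ge1$ such that, for every $n\ge0$, on each component of $(0,1)\setminus Z_n$,
$$
\inf|(T^n)'|\ge a\lambda^n,\qquad \sup|(T^n)'|\le D\inf|(T^n)'|.
$$

**(N) Null sets.** If $\mu(A)=0$, then $\mu(TA)=0$.

**(F) Frostman bound.** There is $s_0>0$ such that, for each $0<t<s_0$, we have $\mu(I)\le c_t|I|^t$ for all intervals $I$. Necessarily $s_0\le1$.

**Theorem.** *Assume (M). The following hold for $\mu$-almost every $x$.*

**(a)** *If $\mu$ is equivalent to Lebesgue measure, then $E(x)\in\mathscr G^{\min(\tau,1)}$ and $\dim_HE(x)=\min(\tau,1)$.*

**(b)** *If (E), (N) and (F) hold, then $\dim_HE(x)\ge\min(\tau,s_0)$. In particular, $\dim_HE(x)=\tau$ when $\tau\le s_0$.*

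**(c)** *If (E), (N) and (F) hold and $\mu$ has full support, then $E(x)\in\mathscr G^{\min(\tau,s_0)}$.*

### 1.2. The theorems of Persson and Rams

Parts (a), (b) and (c) contain Theorems 1, 2 and 3 of [PR], respectively.

*Hypotheses.* Persson and Rams assume summable decay of correlations for $L^1$ functions against functions of bounded variation. Taking both functions to be $1_Q$ gives (M). Their Assumption 1 makes $\mu$ equivalent to Lebesgue measure. Their Assumptions 3 and 6 are (E) and (F). Their Assumption 4 makes $\mu$ equivalent to a measure $\nu$ satisfying $\nu(TA)=\int_Ae^{P(\phi)-\phi}\,d\nu$ on each branch, which gives (N).

Their Theorem 3, for Markov maps, does not list full support separately. Full support is part of the usual meaning of a Gibbs measure, and their proof uses it. It is also necessary: if $r_n\to0$, then $E(x)\subset\operatorname{supp}\mu$ for almost every $x$, whereas sets in $\mathscr G^s$ are dense when $s>0$.

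*Exponent.* Their exponent is
$$
\sup\Big\{t<s_0:\ \exists c\ \forall n,\ \sum_{j\le n}r_j^{-t}<cn^2\Big\},
$$
where in their Theorem 1 the cap $s_0$ is implicitly $1$. For each positive $t$ in this set, Cauchy–Schwarz gives
$$
n^2\le\sum_{n<j\le2n}r_j^{t}\ \sum_{j\le2n}r_j^{-t}\le4cn^2\sum_{n<j\le2n}r_j^t .
$$
Hence $\sum r_j^t=\infty$, so their exponent is at most $\min(\tau,s_0)$. For $r_n=n^{-\alpha}$ we have $\tau=1/\alpha$.

### 1.3. Previous work and what is new

The dimension of $E(x)$ was found by Fan, Schmeling and Troubetzkoy [FST] for the doubling map, and by Liao and Seuret [LS] for expanding Markov maps. The proof in [PR] uses Riesz energies and the Frostman-type theorem of Persson and Reeve [PRe]. For Gibbs measures it also needs a lemma of Hofbauer [Ho], a Cantor construction and a multistage modification of covers.

Later, Persson [P2] developed inhomogeneous potentials for this problem, and Hu, Li and Xiao [HLX] treated exponentially mixing Ahlfors regular measures. Daviaud [D2] proved that $\dim_HE(x)=\tau$ for summably mixing exact-dimensional measures on $\mathbb R^d$, when the radii are non-increasing and $\tau\le\dim\mu$. For $r_n=n^{-\alpha}$ and superpolynomial mixing, he also removed exact dimensionality.

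The shortest previous routes known to me go through general theorems:

- Theorem 1 of [PR] can be obtained from a Borel–Cantelli estimate and a large intersection version [Du, H1] of the mass transference principle [BV]. Simplified treatments of such principles through Hausdorff content are given in [EB, H1].
- For Theorem 2 one can use [D2], after proving separately that $\mu$ is exact dimensional.
- For large intersections with singular measures there is He's transference principle for quasi-self-conformal measures [H2]. It builds on [H1], Frostman's lemma and the Besicovitch covering theorem.

The main contribution here is a proof that needs none of these results. There is no Cantor construction, no measure is built on $E(x)$, and no ergodic theorem is used. The whole passage to the limsup set is the one-paragraph Lemma 1. In addition, part (c) gives large intersections without the Markov assumption. Persson and Rams left this open, and I do not know of an earlier proof in this generality.

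Several ingredients are borrowed. The essential content $H$ below is due to Daviaud [D1]. The sum $\Delta_k$ is a centred dyadic analogue of the energies in [P1, PR]. Baire's theorem is a standard way to show that a limsup set meets a given compact set, as in [KPX]. The proof of (c) uses the classical growth argument for piecewise expanding maps, and a version of He's observation [H1] that a content bound linear in length improves itself. Everything needed is proved below.

## 2. Covers with finite sum have full measure

Fix $0<t<1$. We often use the inequality $(\sum a_i)^t\le\sum a_i^t$ for $a_i\ge0$. Call $U\subset\mathbb R$ **summable** if it is a countable union of open intervals $U_i$ with $\sum|U_i|^t<\infty$.

**Lemma 1.** *Let $\nu$ be a finite non-atomic measure on $\mathbb R$ with bounded support, and let $V_1,V_2,\dots$ be open sets. Suppose that every summable set containing $\nu$-almost all of some $V_m$ has full $\nu$-measure. Then, for every interval $I$, every summable set $U\supset I\cap\bigcap_mV_m$ contains $\nu$-almost all of $I$.*

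*Proof.* Otherwise $\nu(I'\setminus U)>0$ for some compact interval $I'\subset I$. Let $K$ be the support of the restriction of $\nu$ to the compact set $I'\setminus U$. Then $K$ is non-empty and is the union of the closed sets $K\setminus V_m$. By Baire's theorem, there are an $m$ and an open interval $J_0$ meeting $K$ such that $K\cap J_0\cap V_m=\emptyset$. The interval $J=J_0\cap I'$ therefore satisfies
$$
\nu(J\setminus U)>0,\qquad \nu\big(V_m\cap(J\setminus U)\big)=0.
$$
Add to $U$ two bounded open intervals, one on each side of $J$, that cover $\nu$-almost all of $\mathbb R\setminus J$. The resulting summable set contains almost all of $V_m$ but does not have full measure, a contradiction. ∎

Now suppose that $\mu$ has no atoms. For an interval $I\subset[0,1]$, define its *essential content*
$$
H(I)=\inf\Big\{\sum|U_i|^t:\ \text{the intervals }U_i\text{ cover }\mu\text{-almost all of }I\Big\}.
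$$
Endpoints of intervals do not matter here. Fix $u>t$. Call a dyadic interval $Q$ **good** if $H(Q)\ge|Q|^u$, and let $G_k$ be the union of the good intervals in $\mathcal D_k$.

**Proposition 2.** *Assume (M), $u<\tau$ and $\mu(G_k)\to1$. Then almost every $x$ has the following property. For every interval $I\subset[0,1]$, every summable set containing $E(x)\cap I$ contains $\mu$-almost all of $I$. In particular,*
$$
\mathcal H^t_\infty(E(x)\cap I)\ge H(I).
$$

*Proof.* **Step 1: choosing $x$.** Along an infinite sequence of integers $k$, we can choose non-empty finite sets
$$
A_k\subset\{n\ge k:\ r_n>2^{-k}\}
$$
whose cardinalities $N_k$ satisfy $2^{ku}/N_k\to0$. Otherwise $\#\{n:r_n>2^{-k}\}=O(2^{ku})$, which would give $\tau\le u$.

Let $\mu_k=N_k^{-1}\sum_{n\in A_k}\delta_{T^nx}$, and let $\mathbb E$ denote integration in $x$ with respect to $\mu$. By invariance, $\mathbb E\,\mu_k(B)=\mu(B)$ for every Borel set $B$. By (M), for dyadic $Q$,
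$$
\mathbb E\big(\mu_k(Q)-\mu(Q)\big)^2\le\frac{\mu(Q)}{N_k^2}\sum_{m,n\in A_k}p(|m-n|)\le\frac{C\mu(Q)}{N_k},
$$
where $C=2\sum p(n)$. Hence
$$
\Delta_k=\sum_{j=0}^k\sum_{Q\in\mathcal D_j}\frac{(\mu_k(Q)-\mu(Q))^2}{|Q|^u}
\qquad\text{satisfies}\qquad
\mathbb E\,\Delta_k\le\frac C{N_k}\sum_{j=0}^k2^{ju}\to0.
$$
Also $\mathbb E(1-\mu_k(G_k))=1-\mu(G_k)\to0$. After passing to a subsequence, almost every $x$ satisfies
$$
\Delta_k\to0,\qquad\mu_k(G_k)\to1.\tag{2}
$$
Fix such an $x$.

**Step 2: applying Lemma 1.** Put $V_m=\bigcup_{n\ge m}B(T^nx,r_n)$, so that $E(x)=[0,1]\cap\bigcap_mV_m$. Let $U=\bigcup U_i$ be summable, with $\mu(V_m\setminus U)=0$ for some $m$. By Lemma 1, it suffices to show that $\mu(U)=1$.

Each $U_i\cap[0,1)$ is the union of its maximal dyadic subintervals, and there are at most two of these of each length. Thus $U\cap[0,1)$ is the union of a family $\mathcal P$ of dyadic intervals with
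$$
M:=\sum_{P\in\mathcal P}|P|^t\le\frac2{1-2^{-t}}\sum_i|U_i|^t<\infty .
$$
Call a dyadic interval $Q$ *heavy* if
$$
\mu(Q\setminus U)=0\qquad\text{and}\qquad|Q|^u\le\sum_{P\in\mathcal P,\ P\subset Q}|P|^t .
$$
Every $P\in\mathcal P$ is heavy.

Let $k\ge m$, and let $Q\in\mathcal D_k$ be good with $\mu_k(Q)>0$. Then $Q$ contains a point $T^nx$ with $n\ge m$ and $r_n>|Q|$, so $Q\subset V_m$. Therefore either $Q$ lies in some $P\in\mathcal P$, or the members of $\mathcal P$ inside $Q$ cover almost all of $Q$. In the second case $Q$ is heavy, because it is good. In both cases $Q$ lies in a heavy interval.

Let $\mathcal F_k$ consist of the maximal heavy intervals of length at least $2^{-k}$. We have just shown that they cover $\mu_k$-almost all of $G_k$. They are disjoint, so
$$
\sum_{Q\in\mathcal F_k}\mu(Q)\le\mu(U),\qquad\sum_{Q\in\mathcal F_k}|Q|^u\le M.
$$
By Cauchy–Schwarz,
$$
\mu_k(G_k)\le\mu(U)+\sum_{Q\in\mathcal F_k}\big(\mu_k(Q)-\mu(Q)\big)\le\mu(U)+\sqrt{M\Delta_k}.
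$$
Now (2) gives $\mu(U)=1$. ∎

## 3. Proof of the theorem

Let $s=\min(\tau,1)$ in (a), and $s=\min(\tau,s_0)$ in (b) and (c). We may assume $s>0$. In each case $\mu$ has no atoms.

Fix $0<t<u<s$. It suffices to prove, for almost every $x$, that $E(x)$ satisfies (1) in cases (a) and (c), and that $\mathcal H^t_\infty(E(x))>0$ in case (b). Indeed, we can then let $t\uparrow s$ along a sequence, and (1) for one exponent implies (1) for all smaller positive exponents.

### Proof of (a)

Intervals covering $\mu$-almost all of $I$ have total length at least $|I|$. Hence $H(I)=|I|^t$. Every dyadic interval is therefore good, and Proposition 2 gives (1). ∎

### Proof of (b)

We record two properties of $H$. First, (F) gives
$$
\mu(I)\le c_tH(I).\tag{3}
$$
Second, if an open interval $J\subset(0,1)$ avoids $Z_n$, then
$$
\frac{H(T^nJ)}{|T^nJ|^t}\le D^t\,\frac{H(J)}{|J|^t}.\tag{4}
$$
Indeed, by (N), $T^n$ sends any family of subintervals covering almost all of $J$ to a family covering almost all of $T^nJ$. By (E), it multiplies their lengths by at most $D|T^nJ|/|J|$.

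Suppose that $Q\in\mathcal D_k$, $k\ge1$, is not good, and let $J$ be its interior. Let $n\ge0$ be the first time at which $T^nJ$ meets $Z$. As long as $J$ avoids $Z_j$, we have $1\ge|T^jJ|\ge a\lambda^j2^{-k}$. So $n$ exists, and $n<Lk$ for an integer $L$ depending only on $a$ and $\lambda$. Since $J$ avoids $Z_n$, (3) and (4) give
$$
\mu(T^nJ)\le c_tD^t\,2^{-k(u-t)}=:\varepsilon_k .
$$

Let $W_k$ be the union of all intervals that meet $Z$ and have measure at most $\varepsilon_k$. Each side of each point of $Z$ contributes measure at most $\varepsilon_k$, so $\mu(W_k)\le2\varepsilon_k\#Z$. We have shown that $J\subset\bigcup_{0\le n<Lk}T^{-n}W_k$. By invariance,
$$
1-\mu(G_k)\le2Lk\,\varepsilon_k\,\#Z\to0.
$$
Proposition 2 and (3) now give $\mathcal H^t_\infty(E(x))\ge H([0,1])\ge1/c_t$. ∎

### Proof of (c)

As in (a), it suffices to show that $H(I)=|I|^t$ for every interval $I$.

**Step 1: there is $b>0$ with $H(J)\ge b|J|$ for all intervals $J\subset[0,1]$.** Choose $n\ge1$ so large that $\Lambda=a\lambda^n$ satisfies $\Lambda\ge4$ and $\Lambda^{1-t}\ge2D^t$. Let $\delta$ be the least distance between distinct points of $Z_n$. By (3) and full support,
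$$
b:=\inf_{|J|\ge\delta}\frac{H(J)}{|J|}>0.
$$
An open interval $J$ with $0<|J|<\delta$ contains an open interval $J'$ that avoids $Z_n$ and has $|J'|\ge|J|/2$. Its image $J^*=T^nJ'$ satisfies $|J^*|\ge\Lambda|J'|\ge2|J|$. By (4),
$$
\frac{H(J^*)}{|J^*|}\le D^t\Big(\frac{|J'|}{|J^*|}\Big)^{1-t}\frac{H(J')}{|J'|}\le2D^t\Lambda^{t-1}\frac{H(J)}{|J|}\le\frac{H(J)}{|J|}.
$$
Repeating $J\mapsto J^*$ until the length reaches $\delta$ gives $H(J)/|J|\ge b$.

**Step 2.** Let open intervals $U_i\subset I$ cover $\mu$-almost all of $I$, with $\sum|U_i|^t<\infty$. Replacing them by the components of their union does not increase this sum, so assume that they are disjoint.

The set $I\setminus(U_1\cup\dots\cup U_N)$ has finitely many components $J$. Each is covered, up to a $\mu$-null set, by the remaining $U_i$ lying inside it. Hence
$$
\sum_{i>N}|U_i|^t\ge\sum_JH(J)\ge b\Big(|I|-\sum_{i\le N}|U_i|\Big).
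$$
As $N$ exhausts the indices, the left side tends to zero. So the $U_i$ cover Lebesgue-almost all of $I$, and $\sum|U_i|^t\ge|I|^t$. ∎

## 4. Two complements

Neither of the following is needed for the theorem.

### 4.1. Intersections of bi-Lipschitz images

Persson and Rams describe $\mathscr G^s$ through its intersection property. In cases (a) and (c), this too follows from Lemma 1, without appeal to [Fa].

Let $x_1,x_2,\dots$ lie in the set of full measure found above for the exponent $t$. Let $f_j:[0,1]\to\mathbb R$ be bi-Lipschitz maps whose images contain a common open interval $I$, and put $F_j=I\cap f_j(E(x_j))$. Every summable set containing $F_j$ contains Lebesgue-almost all of $I$. To see this, pull back by $f_j$ and apply Proposition 2, followed in case (c) by Step 2 of its proof.

Write $\bigcap_jF_j=\bigcap_mV_m$, where each $V_m\subset I$ is open and contains some $F_j$. Suppose that a summable set $U=\bigcup U_i$ contains Lebesgue-almost all of $V_m$. Each component $J$ of $U\cup V_m$ then satisfies $|J|\le\sum_{U_i\subset J}|U_i|$, so $U\cup V_m$ is summable. It therefore contains almost all of $I$, and so does $U$. Lemma 1, for Lebesgue measure on $I$, gives
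$$
\mathcal H^t_\infty\Big(\bigcap_jF_j\Big)=|I|^t .
$$

### 4.2. Exact-dimensional measures

Proposition 2 also gives Daviaud's formula [D2] on the interval, for arbitrary radii. Assume (M), and suppose that
$$
\frac{\log\mu([y-\rho,y+\rho])}{\log\rho}\to d>0\quad\text{as }\rho\to0,\text{ for }\mu\text{-almost every }y.
$$
Then $\dim_HE(x)\ge\min(\tau,d)$ for almost every $x$.

To prove this, take $0<t<u<\min(\tau,d)$ and $\varepsilon=(u-t)/3$. Let $Y$ be the set of $y$ such that
$$
\rho^{d+\varepsilon}\le\mu([y-\rho,y+\rho])\le\rho^{d-\varepsilon}\quad\text{for all }0<\rho\le\rho_0 .
$$
Let $\rho=2^{-k}\le\rho_0$. By the lower bound, at most $3\rho^{-d-\varepsilon}$ intervals of $\mathcal D_k$ meet $Y$. By the upper bound, every subinterval $J$ of an interval $Q\in\mathcal D_k$ satisfies $\mu(J\cap Y)\le\rho^{d-\varepsilon-t}|J|^t$. If $Q$ is not good, it follows that
$$
\mu(Q\cap Y)\le\rho^{d-\varepsilon-t}H(Q)\le\rho^{d+2\varepsilon}.
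$$
Thus $\mu(Y\setminus G_k)\le3\rho^\varepsilon\to0$. Since $\mu(Y)\to1$ as $\rho_0\to0$, we get $\mu(G_k)\to1$. Applying Proposition 2 to any good interval gives $\dim_HE(x)\ge t$.
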